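# One jump gives both manifolds: a short proof of the random pseudo-stable and pseudo-unstable manifold theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caraballo, Duan, Lu and Schmalfuß proved that a random evolution equation with nonuniformly pseudo-hyperbolic linear part has Lipschitz pseudo-stable and pseudo-unstable manifolds. Since time cannot be reversed, they construct the two manifolds separately. We obtain both from one fact: for every $x$ there is exactly one bounded solution on the whole line with a jump $x$ at time zero. This says that the phase space is a nonlinear direct sum of the stable and unstable sets. Switching off the nonlinearity on one half-line turns one of these sets into a linear subspace, and the direct sum then says that the other is a graph.

## 1. The theorem

Let $H$ be a separable Banach space; in [1] it is a Hilbert space. Let $\theta$ be a measurable, measure-preserving flow on a probability space $\Omega$. Let $U(t,\omega)$, $t\ge0$, be a linear random dynamical system on $H$ such that $(t,\tau)\mapsto U(t-\tau,\theta_\tau\omega)x$ is continuous for $t\ge\tau$. In [1], $U$ is the fundamental solution of $u'+A(\theta_t\omega)u=0$.

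We work on an invariant set of full measure on which the following hypotheses of [1] hold.

**(A)** There is a $U$-invariant splitting $H=E^s(\omega)\oplus E^u(\omega)$ with strongly measurable projections $\Pi^s,\Pi^u$. The map $U(t,\omega):E^u(\omega)\to E^u(\theta_t\omega)$ is an isomorphism, so $U$ extends to negative times on $E^u$. For invariant random variables $\alpha>\beta$ and a tempered random variable $K\ge1$,
$$
\|U(t,\omega)\Pi^s(\omega)\|\le K(\omega)e^{\beta t}\quad(t\ge0),\qquad
\|U(t,\omega)\Pi^u(\omega)\|\le K(\omega)e^{\alpha t}\quad(t\le0).
$$
Tempered means that $|t|^{-1}\log K(\theta_t\omega)\to0$ as $t\to\pm\infty$.

**(B)** The nonlinearity $F$ is measurable in $\omega$, and $F(\omega,0)=0$. For some $\varepsilon\in(0,1]$ and positive random variables $\tilde B_1,R$,
$$
\|F(\omega,u)-F(\omega,v)\|\le \tilde B_1(\omega)\big(\|u\|^\varepsilon+\|v\|^\varepsilon\big)\|u-v\|
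\qquad\text{if }\|u\|,\|v\|<R(\omega).
$$
The temperedness and local integrability conditions that [1] also imposes here will not be needed.

Let $\sigma:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$, with $|\sigma'|\le2$. For a random radius $0<\rho\le R/2$, put $F_\rho(\omega,u)=\sigma(\|u\|/\rho(\omega))F(\omega,u)$, extended by zero. Then
$$
\operatorname{Lip}F_\rho(\omega,\cdot)\le B_1(\omega)\rho(\omega)^\varepsilon \tag{1}
$$
with $B_1=12\tilde B_1$. To check this, we may assume $\|v\|<2\rho$. Put $\sigma_u=\sigma(\|u\|/\rho)$ and write
$$
F_\rho(u)-F_\rho(v)=\sigma_u\,(F(u)-F(v))+(\sigma_u-\sigma_v)F(v),
$$
where the first term is zero if $\|u\|\ge2\rho$. The two terms have norms at most $2$ and $4$ times $\tilde B_1(2\rho)^\varepsilon\|u-v\|$. Below, $B_1$ may be any positive random variable satisfying (1).

A *solution* of the truncated equation on an interval is a continuous function $u$ such that, for all $r\le t$ in the interval,
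$$
u(t)=U(t-r,\theta_r\omega)u(r)+\int_r^tU(t-\tau,\theta_\tau\omega)F_\rho(\theta_\tau\omega,u(\tau))\,d\tau. \tag{2}
$$
Put $\gamma=(\alpha+\beta)/2$ and
$$
\begin{aligned}
M^s(\omega)&=\{u(0): u\text{ is a solution on }[0,\infty)\text{ and }e^{-\gamma t}u(t)\text{ is bounded}\},\\
M^u(\omega)&=\{u(0): u\text{ is a solution on }(-\infty,0]\text{ and }e^{-\gamma t}u(t)\text{ is bounded}\}.
\end{aligned}
$$

**Theorem 1** ([1, Theorems 4.1 and 4.2]). *Assume (A), (B) and*
$$
0<\rho<\Big(\frac{\alpha-\beta}{8KB_1}\Big)^{1/\varepsilon}. \tag{3}
$$
*Then*
$$
M^s(\omega)=\{q+h^s(\omega,q):q\in E^s(\omega)\},\qquad
M^u(\omega)=\{p+h^u(\omega,p):p\in E^u(\omega)\},
$$
*where $h^s(\omega,\cdot):E^s(\omega)\to E^u(\omega)$ and $h^u(\omega,\cdot):E^u(\omega)\to E^s(\omega)$ vanish at $0$ and are $2K(\omega)$-Lipschitz. Both manifolds are invariant and depend measurably on $\omega$.*

This statement corrects two misprints in the arXiv version of [1]: the exponent in (3) and the sign of the weight defining $M^s$. Section 5 shows that both corrections are necessary.

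## 2. Previous proofs and what is new

**Previous proofs.** The shortest earlier proof of Theorem 1 that I know is the Lyapunov–Perron argument of [1]. For $M^u$ it proceeds as follows.

1. Split the nonlinear equation into its stable and unstable components.
2. Derive an integral equation on a half-line by passing to a limit.
3. Check conversely that solutions of the integral equation are orbits.
4. Solve the integral equation by contraction and read off the graph.

Because time cannot be reversed, these steps are repeated for $M^s$ with another space and another operator. In [1], step 3 and the second derivation are left as computations for the reader.

Later work extends the setting. Lian and Lu [2] and Ghani Varzaneh and Riedel [3] obtain local manifolds from the multiplicative ergodic theorem in Banach spaces and in fields of Banach spaces; see [4] for singular SPDEs. Bento and Vilarinho [5] treat generalized dichotomies by a contraction on pairs consisting of a trajectory map and a graph. Carvalho, Lappicy, Moreira and Oliveira-Sousa [6] unify the theory for uniform splittings, using spaces of Lipschitz graphs and Gronwall estimates, with a separate theorem for each manifold.

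For maps there are Irwin's sequence-space proof [7] and the treatments through relations by McGehee and Sander [8] and Chaperon [9]. Using these here would require additional reductions to discrete time and to uniform estimates.

**What is new.** We deduce Theorem 1 from a single symmetric statement:

> Every $x\in H$ is uniquely $a-b$ with $a\in M^s$ and $b\in M^u$, and $a,b$ are Lipschitz functions of $x$.

This statement is easier to prove than the graph property, because it involves no boundary condition in $E^s$ or $E^u$. We prove it for nonlinearities that are merely measurable in time. The nonlinearity can therefore be switched off on either half-line, and both graph theorems follow with no further estimate.

The argument uses one function space and one contraction. The nonlinear equation is never split into components, and steps 1–3 above, for both manifolds together, become one subtraction and one linear uniqueness statement. No random norms, Gronwall inequality or results of [1] are used. The stable foliation and the asymptotic phase also follow at once (Corollary 3).

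**Credit.** The analytic tools are classical. The Green function method goes back to Perron [10], and the correspondence $u\mapsto u-Nu$ between nonlinear and linear bounded solutions is familiar from Coppel [11]. Orbits with jumps appear in Henry's characterization of linear dichotomies [12, §7.6] and in Lin's method [13]. Zelik [14] works on the whole line and uses a cut-off in time to prove exponential tracking. I have not found in the literature the deduction of both manifold theorems from the direct sum by switching off the nonlinearity. That deduction is the contribution of this note.

## 3. The proof

### Notation

Fix $\omega$ and put $\delta=(\alpha-\beta)/2$. Write $P(t),Q(t),K(t)$ for the values of $\Pi^s,\Pi^u,K$ at $\theta_t\omega$. Replacing $u(t)$ by $e^{-\gamma t}u(t)$ turns (2) into
$$
u(t)=T(t,r)u(r)+\int_r^tT(t,\tau)g(\tau,u(\tau))\,d\tau\qquad(r\le t), \tag{4}
$$
where $T(t,\tau)=e^{-\gamma(t-\tau)}U(t-\tau,\theta_\tau\omega)$ and $g(t,x)=e^{-\gamma t}F_\rho(\theta_t\omega,e^{\gamma t}x)$. By (1) and (3),
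$$
g\text{ is measurable in }t,\qquad g(t,0)=0,\qquad K(t)\operatorname{Lip}g(t,\cdot)\le\delta/4. \tag{5}
$$

For *any* $g$ satisfying (5), let $M^s_g$ and $M^u_g$ be the sets of values at $0$ of the bounded solutions of (4) on $[0,\infty)$ and on $(-\infty,0]$, respectively. For the $g$ above, these are $M^s(\omega)$ and $M^u(\omega)$.

The Green function is
$$
G(t,\tau)=\begin{cases}\ \ \,T(t,\tau)P(\tau),&t\ge\tau,\\-T(t,\tau)Q(\tau),&t<\tau.\end{cases}
$$
It satisfies
$$
\|G(t,\tau)\|\le K(\tau)e^{-\delta|t-\tau|}, \tag{6}
$$
$$
G(t,\tau)=T(t,r)G(r,\tau)+\mathbf 1_{\{r<\tau\le t\}}T(t,\tau)\qquad(r\le t). \tag{7}
$$
The bound (6) restates (A). Identity (7) is the cocycle property, together with $P+Q=I$ in the case $r<\tau\le t$.

### The direct sum

**Theorem 2.** *Let $g$ satisfy (5). Every $x\in H$ has a unique representation*
$$
x=a-b,\qquad a\in M^s_g,\quad b\in M^u_g .
$$
*The maps $x\mapsto a$ and $x\mapsto b$ are $2K(0)$-Lipschitz and vanish at $0$. If $g=0$, then $a=P(0)x$ and $b=-Q(0)x$.*

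**Proof.** Let $X=C_b((-\infty,0],H)\times C_b([0,\infty),H)$, with the supremum norm. We regard $u\in X$ as a function on $\mathbb R$ with the *jump* $u(0^+)-u(0^-)$. Call $u$ a *broken orbit* if both of its halves solve (4). The representations $x=a-b$ are exactly the pairs $(a,b)=(u(0^+),u(0^-))$ given by broken orbits with jump $x$. We show that there is exactly one such orbit.

*The linear case.* If $g=0$, then $G(\cdot,0)x$ is a broken orbit with values $P(0)x$ at $0^+$ and $-Q(0)x$ at $0^-$, so its jump is $x$. The difference $w$ of two broken orbits with the same jump is a bounded solution on all of $\mathbb R$. Hence, for $r<t<r'$,
$$
w(t)=P(t)w(t)+Q(t)w(t)=G(t,r)w(r)-G(t,r')w(r').
$$
Let $r\to-\infty$ and $r'\to\infty$. By (6) and temperedness, $w=0$.

*The general case.* For $u\in X$ define
$$
(Nu)(t)=\int_{\mathbb R}G(t,\tau)g(\tau,u(\tau))\,d\tau .
$$
The integrand is measurable (see Section 4). By (5) and (6), the integral converges absolutely, $N0=0$, and
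$$
\|Nu-Nv\|_\infty\le\frac\delta4\int_{\mathbb R}e^{-\delta|\tau|}\,d\tau\;\|u-v\|_\infty=\tfrac12\|u-v\|_\infty .
$$
Integrating (7) against $g(\tau,u(\tau))$ gives, for all real $r\le t$,
$$
(Nu)(t)=T(t,r)(Nu)(r)+\int_r^tT(t,\tau)g(\tau,u(\tau))\,d\tau. \tag{8}
$$
Since $T$ is strongly continuous and $g(\cdot,u(\cdot))$ is bounded, (8) shows that $Nu$ is continuous on $\mathbb R$. Thus $Nu$ lies in $X$ and has no jump.

Subtract (8) from (4). We see that $u$ is a broken orbit with jump $x$ if and only if $u-Nu$ is a broken orbit of the linear equation with jump $x$. By the linear case, this means
$$
u=G(\cdot,0)x+Nu. \tag{9}
$$
By the contraction principle, (9) has exactly one solution $u_x\in X$. Finally, $u_0=0$ and
$$
\|u_x-u_y\|_\infty\le K(0)\|x-y\|+\tfrac12\|u_x-u_y\|_\infty ,
$$
which gives the Lipschitz bound. ∎

### Both graphs

The case $g=0$ of Theorem 2 shows that $M^s_0=E^s$ and $M^u_0=E^u$, where $E^{s}=E^{s}(\omega)$ and $E^u=E^u(\omega)$. Moreover, by definition, $M^s_g$ depends only on $g$ at positive times, and $M^u_g$ only on $g$ at negative times.

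*Switch off the past.* The function $\mathbf 1_{\{t>0\}}g$ satisfies (5). Its stable set is $M^s_g$ and its unstable set is $E^u$. Apply Theorem 2 to it with $x=q\in E^s$: there is exactly one $b\in E^u$ with $q+b\in M^s_g$. So $M^s_g$ is the graph of $h^s:q\mapsto b$.

*Switch off the future.* The function $\mathbf 1_{\{t<0\}}g$ has stable set $E^s$ and unstable set $M^u_g$. Apply Theorem 2 to it with $x=-p\in E^u$: there is exactly one $a\in E^s$ with $p+a\in M^u_g$. So $M^u_g$ is the graph of $h^u:p\mapsto a$.

By Theorem 2, both maps vanish at $0$ and are $2K(0)$-Lipschitz. This proves the graph assertions of Theorem 1. ∎

## 4. Invariance, measurability and a by-product

The next two verifications are routine, and they complete the proof of Theorem 1.

**Invariance.** The forward solution map $\varphi(t,\omega,x)$ of (2) exists by the usual Picard argument. Indeed, on a compact time interval $\|T\|\le C$, and the right side of (4) is a $\frac14$-contraction in the norm $\sup_t e^{-C\delta t}\|u(t)\|$.

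If $u$ solves (2) for $\omega$, then $u(\cdot+t)$ solves (2) for $\theta_t\omega$. The growth conditions defining $M^s$ and $M^u$ are unaffected by such a shift, and by adding or removing a finite piece of orbit. Hence, for $t\ge0$,
$$
\varphi(t,\omega,M^s(\omega))\subset M^s(\theta_t\omega),\qquad
\varphi(t,\omega,M^u(\omega))=M^u(\theta_t\omega).
$$

**Measurability.** The vector $G(t,\tau)x$ is jointly measurable in $(\omega,t,\tau,x)$. For $t\ge\tau$ this follows by composing measurable maps. For $t<\tau$, take a dense sequence $(e_k)$ in $H$, and let $k_n$ be the least $k$ such that
$$
\|T(\tau,t)Q(t)e_k-Q(\tau)x\|<1/n .
$$
The vectors $-Q(t)e_{k_n}$ are jointly measurable. By (6) they lie within $K(\tau)/n$ of $G(t,\tau)x$, so they converge to it.

The function $g$ is jointly measurable, being measurable in $(\omega,t)$ and continuous in $x$. By Fubini's theorem, the Picard iterates for (9), started at $0$, are measurable in $(\omega,x,t)$, and so is their limit. Applying this to the two switched-off nonlinearities shows that $h^s(\omega,\Pi^s(\omega)x)$ and $h^u(\omega,\Pi^u(\omega)x)$ are measurable in $(\omega,x)$. ∎

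**Remark.** Temperedness was used only to make $K(t)e^{-\delta|t|}$ tend to zero along some sequence $t\to+\infty$ and some sequence $t\to-\infty$. Poincaré recurrence to the sets $\{K\le n\}$ gives this invariant property almost surely for every finite random variable $K$. Thus Theorem 1 does not depend on which definition of temperedness is adopted.

The following is not needed for Theorem 1. It shows that the same contraction also gives the stable foliation and the asymptotic phase.

**Corollary 3.** *Under the hypotheses of Theorem 1, for every $y\in H$ the leaf*
$$
W(y)=\Big\{z\in H:\ \sup_{t\ge0}e^{-\gamma t}\|\varphi(t,\omega,z)-\varphi(t,\omega,y)\|<\infty\Big\}
$$
*is a Lipschitz graph over $E^s(\omega)$ and meets $M^u(\omega)$ in exactly one point.*

**Proof.** Let $v$ be the forward solution of (4) with $v(0)=y$. Put $\tilde g(t,x)=g(t,v(t)+x)-g(t,v(t))$ for $t\ge0$, and $\tilde g=g$ for $t<0$. Then $\tilde g$ satisfies (5), and
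$$
M^s_{\tilde g}=W(y)-y,\qquad M^u_{\tilde g}=M^u(\omega).
$$
The first set is a Lipschitz graph by Section 3. The points $b\in W(y)\cap M^u(\omega)$ correspond to the representations $-y=a-b$ in Theorem 2, and there is exactly one. ∎

## 5. The misprints in the original statement

**The exponent.** The arXiv version of [1] prints $\varepsilon$ in place of $1/\varepsilon$ in (3). Its contraction estimate uses $KB_1\rho^\varepsilon\le(\alpha-\beta)/8$, which is exactly what we used. The two conditions agree for $\varepsilon=1$, but in general the printed one is insufficient.

For example, take
$$
H=\mathbb R^2,\qquad U(t)=\operatorname{diag}(e^{-t},e^{t}),\qquad F(x,y)=(c|x|^{1/2}x,\,0).
$$
Then (A) and (B) hold with $\alpha=1$, $\beta=-1$, $K=1$, $\varepsilon=\frac12$ and $\tilde B_1=c$. For $c\ge4$ and $B_1=12c$, the radius $\rho=c^{-2}$ satisfies the printed condition $\rho<(48c)^{-1/2}$. If $B_1$ is any other fixed multiple of $c$, the printed condition holds for large $c$. But $(\rho,0)$ is an equilibrium of the truncated equation. Thus $M^u$ contains the two points $0$ and $(\rho,0)$ of $E^s$, and is not a graph over $E^u$.

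**The weight.** In the definition of $M^s$, the weight is printed as $e^{\gamma t}$ in place of $e^{-\gamma t}$. With $F=0$, $U(t)=\operatorname{diag}(e^{t},e^{3t})$ and $\gamma=2$, the printed weight would give $M^s=\{0\}$, although $E^s$ is a line.

Finally, [1] writes $\rho$ both for the cut-off radius and for the radius that we call $R$. Our convention $2\rho\le R$ only ensures that $F_\rho$ is defined. The proof applies unchanged to any measurable truncation that vanishes at $0$ and satisfies (1).
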